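\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\tG}{\widetilde G}
\def\L{\mathcal{L}}

\title{Gauss's problem for random continued fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study how fast random continued fractions, generated by the Gauss map with probability $p$ and the R\'enyi map with probability $1-p$, approach equilibrium. We show that the two transfer operators are self-adjoint for one and the same inner product. The spectrum of the random system is therefore real, and we obtain a Gauss--Kuzmin theorem with exact asymptotics, which passes through three regimes as $p$ varies. The method also gives a real spectral expansion for nearest integer continued fractions.
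\end{abstract}
\maketitle

\section{Introduction}
An irrational number $x\in(0,1)$ has many continued fraction expansions, because each partial quotient can be rounded down or up. For every $\omega\in\{0,1\}^{\mathbb N}$ there is one of the form
\[
x=\omega_1+\cfrac{(-1)^{\omega_1}}{a_1+\omega_2+\cfrac{(-1)^{\omega_2}}{a_2+\omega_3+\ddots}},\qquad a_k\in\mathbb N .
\]
Its remainders are $x_n=T_{\omega_n}\circ\dots\circ T_{\omega_1}(x)$, where
\begin{itemize}
\item $T_0(x)=\{1/x\}$ is \emph{the Gauss map},
\item $T_1(x)=\{1/(1-x)\}$ is \emph{the R\'enyi map}, with an indifferent fixed point at $0$.
\end{itemize}
Their transfer operators are
\[
\L_Gf(x)=\sum_{n\ge1}\frac1{(n+x)^2}f\Big(\frac1{n+x}\Big),\qquad
\L_Rf(x)=\sum_{n\ge1}\frac1{(n+x)^2}f\Big(1-\frac1{n+x}\Big).
\]

For the regular expansion of a uniformly distributed number, Gauss asked in 1812 for the error in the approximation $\P(x_n\le x)\approx\log_2(1+x)$. After the estimates of Kuzmin and L\'evy, Wirsing \cite{Wir} proved that it is asymptotically a multiple of $(-\theta)^n$, where $\theta=0.303663\ldots$. Babenko \cite{Bab} completed the solution by showing that $\L_G$ is self-adjoint on a suitable Hilbert space, see also \cite{MR}.

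In the random continued fraction of Kalle, Kempton and Verbitskiy \cite{KKV}, the $\omega_n$ are independent, equal to $0$ with probability $p$ and to $1$ with probability $q=1-p$. Densities then evolve under
\[
\L_p=p\L_G+q\L_R .
\]
It is proved in \cite{KKV} that for $p\in(0,1)$ there is a unique invariant probability density $h_p$, and that correlations decay at some exponential rate. Perturbations of the case $p=1$ are treated in \cite{BRS,TC}, and periodic points in \cite{ST}. Kalle, Matache, Tsujii and Verbitskiy \cite{KMTV} proved that $\L_p$ is quasi-compact on $C^k([0,1])$ for large $k$, so that $h_p$ is smooth. They also applied Babenko's method and found symmetric kernels once the indifferent branch is removed. To our knowledge, the nature of the spectrum of $\L_p$ itself, and the true size of the error in Gauss's problem, were not known for any $p\in(0,1)$.

Our first result is that Babenko's theorem holds for both maps {\bf simultaneously}.

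\begin{theorem}\label{t:sym}
There is a Hilbert space $\HH_0$ of holomorphic functions on the disk $|x-1|<1$, continuously embedded in $L^1([0,1])$ and having the polynomials with $\int_0^1f=0$ as a dense subspace, on which $\L_G$ and $\L_R$ are both bounded and self-adjoint. Moreover,
\[
\|\L_G\|=\theta\qquad\text{and}\qquad \pm\L_G\le\L_R\le1 .
\]
\end{theorem}

In particular $\|\L_R\|\le1$, so Wirsing's bound extends to every sequence of signs.

\begin{cor}
Let $f,g$ be polynomial probability densities. There is a constant $C$ such that $\|\L(f-g)\|_{L^1}\le C\theta^N$ whenever $\L$ is a product, in any order, of $N$ factors $\L_G$ and any number of factors $\L_R$.
\end{cor}

Next we describe the spectrum.

\begin{theorem}\label{t:spec}
There is a constant $p_1\in(0.75,0.81)$ such that for every $p\in(0,1)$ the self-adjoint operator $\L_p|_{\HH_0}$ has the following properties.
\begin{itemize}
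\item[(i)] Its essential spectrum is $[0,q]$. Its absolutely continuous spectrum is $[0,q]$ with multiplicity one, and there is no singular continuous spectrum.
\item[(ii)] It is non-negative if $p\le\frac12$, and has infinitely many negative eigenvalues if $p>\frac12$.
\item[(iii)] The number of eigenvalues above $q$ is finite, and is positive if and only if $p>p_1$.
\item[(iv)] For $k\ge1$, every eigenvalue of $\L_p$ on $C^k([0,1])$ whose modulus exceeds the essential spectral radius is $1$ or lies in the spectrum of $\L_p|_{\HH_0}$. It is therefore {\bf real}. Moreover, it has no Jordan blocks.
\end{itemize}
\end{theorem}

Let $\lambda_-(p)$ and $\lambda_+(p)$ be the smallest and the largest point of the spectrum of $\L_p|_{\HH_0}$. For a polynomial $f$ put
\[
E_n(f,x)=\int_0^x\L_p^nf-\int_0^xh_p\cdot\int_0^1f .
\]
Thus $E_n(1,x)=\P(x_n\le x)-\int_0^xh_p$ is the error in Gauss's problem.

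\begin{theorem}\label{t:gauss}
There is a constant $p_2\in(0.81,0.86)$ with the following property. For every $p\in(0,1)\setminus\{p_1,p_2\}$ there are a non-zero linear functional $c_p$ on polynomials, a real-analytic function $\Psi_p\not\equiv0$ on $(0,1]$ and $r\in(0,1)$ such that, for fixed $f$ and $x\in(0,1]$,
\[
E_n(f,x)=\begin{cases}
\dfrac{q^n}{n\log^2n}\Big(c_p(f)\Psi_p(x)+O\big(1/\log n\big)\Big),&p<p_1,\\[3mm]
\lambda_+(p)^n\big(c_p(f)\Psi_p(x)+O(r^n)\big),&p_1<p<p_2,\\[2mm]
\lambda_-(p)^n\big(c_p(f)\Psi_p(x)+O(r^n)\big),&p>p_2 .
\end{cases}
\]
In the second case $\lambda_+(p)>q$, and in the third $\lambda_-(p)<-q$. In the first and third cases $c_p(1)\ne0$. The rate $\rho(p)=\max(\lambda_+(p),-\lambda_-(p))$ is convex, and $\min\rho=\rho(p_2)<0.203$.
\end{theorem}

For a fair coin the error in Gauss's problem is thus of exact order $2^{-n}/(n\log^2n)$. Note also that $0.203<\theta$: occasional use of the R\'enyi map makes the convergence {\bf faster} than for the Gauss map alone.

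Finally, we consider the nearest integer map $T(x)=\operatorname{dist}(1/x,\Z)$ on $(0,\frac12]$, with its absolutely continuous invariant probability measure $\mu_*$. Boca and Siskaki \cite{BS} obtained the error $O(0.288^n)$ for this map, and $O(0.234^n)$ for a signed version. We prove the full analogue of Babenko's expansion.

\begin{theorem}\label{t:nicf}
There are real numbers $\sigma_i\in(-0.14,0.101]$ with $\sum_i|\sigma_i|<\infty$, and real-analytic functions $\Phi_i$ on $(0,\frac12]$, such that for $x_0$ uniformly distributed in $(0,\frac12]$ and all $n\ge2$,
\[
\P(T^nx_0\le x)=\mu_*\big((0,x]\big)+\sum_i\sigma_i^n\Phi_i(x).
\]
The series converges absolutely and uniformly.
\end{theorem}

The function space we start from was used for the Farey map by Isola \cite{Iso}, see also \cite{Pre,BGI}. The new ingredient is a factorization of $1-\L_R$ (Lemma \ref{l:fact}), which shows how the inner product has to be changed. At the edge of the continuous spectrum we follow the pattern known for Schr\"odinger operators in the plane: the Birman--Schwinger principle \cite{Sim} and a logarithmic expansion of the resolvent \cite{Mur}. The numerical input consists of the known eigenvalues of $\L_G$ and a few explicit sums.

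From now on we write $G=\L_G$, $R=\L_R$ and $\beta=p/q$.

\section{The Hilbert space approach}\label{s:hilbert}

\subsection{The Gauss operator}
Let $d\nu(t)=t\,dt/(e^t-1)$ on $\R_+$, and let $\HH$ be the space of functions
\begin{equation}\label{e:symbol}
f(x)=\frac1{x^2}\int_0^\infty e^{-t/x}\hat f(t)\,t\,dt,\qquad \hat f\in L^2(\nu).
\end{equation}
Such an $f$ is holomorphic for $|x-1|<1$ and determines its \emph{symbol} $\hat f$. We give $\HH$ the inner product $\langle f,g\rangle=\int\hat f\,\overline{\hat g}\,d\nu$, with norm $\|\cdot\|$. The symbol of $x^k$ is $t^k/(k+1)!$. Since $\nu$ has an exponential moment, polynomials are dense in $\HH$.

The function $h(x)=1/(1+x)$ has symbol $(1-e^{-t})/t$, and $\|h\|^2=\log2$. Therefore
\[
I_x(f):=\int_0^xf=\int_0^\infty e^{-t/x}\hat f(t)\,dt,\qquad I(f):=I_1(f)=\langle f,h\rangle,\qquad \|f\|_{L^1}\le\|f\|.
\]
Put $\HH_0=\ker I=h^\perp$. The indifferent branch of $R$ is
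\[
Mf(x)=\frac1{(1+x)^2}f\Big(\frac x{1+x}\Big),\qquad\text{and}\qquad \widehat{Mf}(t)=e^{-t}\hat f(t).
\]
Let $j(z)=J_1(2\sqrt z)/\sqrt z=\sum_{k\ge0}(-z)^k/(k!(k+1)!)$. The standard bounds for Bessel functions give $|j(z)|\le e^{2|\operatorname{Im}\sqrt z|}$ on $\C$ and $|j(z)-1|\le z/2$ on $\R_+$. By termwise integration, $s\mapsto j(st)$ is the symbol of $e^{-tx}$. Hence \eqref{e:symbol} gives
\[
Gf(x)=\int e^{-tx}\hat f(t)\,d\nu(t),\qquad \widehat{Gf}(s)=\int j(st)\hat f(t)\,d\nu(t),\qquad \langle f,1\rangle=\sum_{n\ge1}\frac{f(1/n)}{n^2}.
\]
So $G$ acts on symbols as Babenko's integral operator, about which the following is known.

\begin{theorem}[\cite{Wir,Bab,MR}; certified values in \cite{Nis}]\label{t:known}
The operator $G$ is self-adjoint and of trace class on $\HH$. The eigenvalue $1$, with eigenfunction $h$, and the eigenvalue $-\theta$ are simple. The next two in modulus are $0.10088\ldots$ and $-0.03549\ldots$, so that the spectrum apart from $1$ and $-\theta$ lies in $[-0.036,0.101]$.
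\end{theorem}

\subsection{The factorization}
Let $Sf(x)=f(1-x)$, so that $R=GS$. The transfer operator of the Farey map is $F=M+MS$. The first identity below is the familiar one expressing the Gauss map as a jump transformation of the Farey map \cite{Iso,Pre}. The second is an operator form of the classical rule for converting regular continued fractions into backward ones.

\begin{lemma}\label{l:fact}
On $L^1([0,1])$, and hence on $\HH$,
\[
1-F=(1-G)(1-M),\qquad 1-R=(1-G^2)(1-M).
\]
\end{lemma}

\begin{proof}
Substitution gives $GMf(x)=\sum_{n\ge2}(n+x)^{-2}f(1/(n+x))$. Thus $G(1-M)=MS$, which is the first identity. Applying it twice, we get
\[
R=G(1-M)S+GMS=M+G^2(1-M).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:sym}]
The operators $G$ and $R$ are bounded on $\HH$ and preserve integrals, so they preserve $\HH_0$. Equip $\HH_0$ with the equivalent inner product
\[
[f,g]=\big\langle(1-G^2)^{-1}f,g\big\rangle .
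\]
Then $G$ is still self-adjoint, with norm $\theta$. By Lemma \ref{l:fact} and $Gh=h$,
\begin{equation}\label{e:key}
[(1-R)f,g]=\langle(1-M)f,g\rangle,\qquad f,g\in\HH_0 .
\end{equation}
Hence $R$ is self-adjoint and $R\le1$. Since $[f,f]\ge\langle f,f\rangle$, we also have
\begin{equation}\label{e:pos}
[Rf,f]\ge\langle Mf,f\rangle>0\qquad\text{for }f\ne0 .
\end{equation}
Write a polynomial $f\in\HH_0$ as $f_++f_-$ with $Sf_\pm=\pm f_\pm$. Then $f_\pm\in\HH_0$ and $Gf_\pm=\pm Rf_\pm$. Therefore $[Rf_+,f_-]=[f_+,Gf_-]=-[Rf_+,f_-]$, and this number vanishes. It follows that $[(R\pm G)f,f]=2[Rf_\pm,f_\pm]\ge0$, and by density $R\pm G\ge0$.
\end{proof}

Unless stated otherwise, operator inequalities on $\HH_0$ refer to $[\cdot,\cdot]$.

\subsection{The invariant density and a test function}
Put $\kappa=1-G1=1-\L_p1\in\HH_0$. On $\HH_0$ the norm of $\L_p$ is at most $p\theta+q<1$. So $1-(1-\L_p)^{-1}\kappa$ is a fixed point of $\L_p$ and is the limit of $\L_p^n1$. Thus
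\begin{equation}\label{e:hp}
h_p=1-(1-\L_p)^{-1}\kappa\in\HH,\qquad E_n(f,x)=I_x\big(\L_p^n(f-I(f)h_p)\big).
\end{equation}
For $g\in\HH$ we have $\langle g,1\rangle=g(1)+Gg(1)$. Taking $g=(1+G)^{-1}f$ gives
\begin{equation}\label{e:eval}
[f,\kappa]=\langle(1+G)^{-1}f,1\rangle=f(1),\qquad f\in\HH_0 .
\end{equation}
We shall need the rapidly convergent sums
\[
s_\pm=\sum_{m,n\ge2}\frac1{(mn\pm1)^2}=\sum_{k\ge2}(\mp1)^k(k-1)(\zeta(k)-1)^2,\qquad s_+=0.35033\ldots,\quad s_-=0.52546\ldots,
\]
and $s_0=\langle G1,1\rangle=\sum_{m,n\ge1}(mn+1)^{-2}=s_++2\zeta(2)-\frac94=1.39020\ldots$. By \eqref{e:eval},
\begin{equation}\label{e:moments}
[\kappa,\kappa]=2-\zeta(2),\qquad[G\kappa,\kappa]=\tfrac14-s_+,\qquad[R\kappa,\kappa]=\zeta(2)-1-s_- .
\end{equation}
Consequently, for all $p\in[0,1]$,
\begin{equation}\label{e:ray}
\lambda_-(p)\le\frac{[\L_p\kappa,\kappa]}{[\kappa,\kappa]}\le-0.282\,p+0.337\,q .
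\end{equation}

\section{Spectral properties of the Gauss--R\'enyi transfer operator}\label{s:spec}

In this section we prove parts (i), (ii) and (iv) of Theorem \ref{t:spec}. We use the split
\begin{equation}\label{e:split}
q^{-1}\L_p=M+A,\qquad A=\beta G+G^2(1-M).
\end{equation}

\subsection{The continuous spectrum}
Let $C=(1-G^2)^{1/2}$ and $H_p=pG+q-qC(1-M)C$. Then $H_p$ is self-adjoint on $\HH$, $H_ph=h$, and $CH_p=\L_pC$ by Lemma \ref{l:fact}. The map $C$ is unitary from $(\HH_0,\langle\cdot,\cdot\rangle)$ to $(\HH_0,[\cdot,\cdot])$. Since $G$ and $1-C$ are of trace class, so is $H_p-qM$. By the theorems of Weyl and Kato--Rosenblum \cite{Kato}, a trace class perturbation of a self-adjoint operator changes neither the essential spectrum nor the unitary equivalence class of the absolutely continuous part. As $qM$ is multiplication by $qe^{-t}$, only the last claim of (i) remains.

For this we continue $Q(w)=wA(1-wM)^{-1}$ across the cut $(1,\infty)$, in the spirit of \cite{Rugh,Pre}. At $w=q$ this is one of the modified operators of \cite{KMTV}. On symbols,
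\[
Q(w)\varphi(s)=w\int_0^\infty\frac{\alpha(s,t)\varphi(t)}{1-we^{-t}}\,d\nu(t),\qquad
\alpha(s,t)=\beta j(st)+(1-e^{-t})\int j(sy)j(yt)\,d\nu(y).
\]
Within distance $2$ of $\R_+$ we have $|\operatorname{Im}\sqrt s|\le\sqrt2$. So the entire function $\alpha$ is $O(e^{(|s|+|t|)/8})$ for $s,t$ in that region. Let $Y\subset L^2(\nu)$ be the Banach space of holomorphic functions on $\{\operatorname{dist}(t,\R_+)<1\}$ with finite norm $\sup e^{-|t|/4}|\varphi(t)|$.

For $\varphi\in Y$ and $\operatorname{Im}w>0$ we may integrate along the broken line $\Gamma$ from $0$ to $-i/2$ to $+\infty-i/2$. This extends $Q(w)$ holomorphically to
\[
\Omega=\{\operatorname{Im}w>0\}\cup\{|w|>1,\ |\arg w|<\tfrac12\},
\]
and the extended operators are compact on $Y$ by Montel's theorem and the bound on $\alpha$. Since $1-Q(w)$ is invertible for small $w$, its inverse is meromorphic on $\Omega$ by the analytic Fredholm theorem. For real polynomials $f\in\HH_0$ and $g\in\HH$, the function
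\[
\big[(1-wq^{-1}\L_p)^{-1}f,(1-G^2)g\big]=\int_\Gamma\frac{\big((1-Q(w))^{-1}\hat f\big)(t)\,\hat g(t)}{1-we^{-t}}\,d\nu(t)
\]
therefore continues meromorphically from the upper half-plane to $\Omega$. By Stone's formula, the real spectral measure of the pair $f$, $(1-G^2)g$ is absolutely continuous on $(0,q)$ outside a discrete set. Both families of vectors span dense subspaces of $\HH_0$. Hence there is no singular continuous spectrum, and (i) is proved.

\subsection{Negative eigenvalues}
If $p\le\frac12$, then $\L_p=p(R+G)+(q-p)R\ge0$. If $p>\frac12$ and $f\ne0$ is a polynomial with $Sf=-f$, then $[\L_pf,f]=(q-p)[Rf,f]<0$ by \eqref{e:pos}. Such polynomials form an infinite-dimensional space, and the essential spectrum is $[0,q]$. This proves (ii).

\subsection{The spaces $C^k([0,1])$}
By \cite[Theorem 1.2]{KMTV}, $\L_p$ is bounded on $C^k([0,1])$. Its resolvent $\mathcal R(z)$ there is meromorphic for $|z|>r_{ess}$. For a polynomial $f$,
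\[
I_x(\mathcal R(z)f)=\frac{I(f)I_x(h_p)}{z-1}+I_x\Big((z-\L_p|_{\HH_0})^{-1}(f-I(f)h_p)\Big)
\]
for large $z$, and hence for non-real $z$ with $|z|>r_{ess}$. The right side is $O(1/\operatorname{dist}(z,\Sigma))$, where $\Sigma\subset\R$ consists of $1$ and the spectrum of $\L_p|_{\HH_0}$. Polynomials are dense in $C^k([0,1])$, so the leading Laurent coefficient at a pole of $\mathcal R$ is detected by some $f$ and $x$. Thus every pole lies in $\Sigma$ and is simple, which is (iv).

\section{Eigenvalues above the continuous spectrum}\label{s:bs}

\subsection{Reduction to a compact operator}
Let $\EE\supset\HH$ be the Hilbert space of functions with symbols in $L^2(\nu_1)$, where $d\nu_1=(1-e^{-t})\,d\nu=te^{-t}dt$. Thus $\langle f,g\rangle_\EE=\langle(1-M)f,g\rangle$ on $\HH$, and $\langle f,1\rangle_\EE=f(1)$. Since $1/t\notin L^2(\nu_1)$, the functional $I$ is unbounded in this norm. Hence $\HH_0$ is dense in $\EE$.

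Let $X\subset\HH$ be the space of functions $u=u_0+(1-M)v$ with $u_0\in\C$ and $v\in\HH$. This representation is unique, and we put $\|u\|_X^2=|u_0|^2+\|v\|^2$. The space $X$ contains the polynomials and $h$. Indeed $a(t):=1-\hat h(t)$ satisfies $0\le a(t)\le t/2$, and the constant component of $h$ is $1$. So
\[
Du=(1-M)^{-1}(u-u_0h)
\]
defines a bounded operator $D:X\to\HH$, with $Dh=0$ and $D(1-M)=1$.

For $f\in\HH$ put $\tG f=Gf-I(f)\in\HH_0$. Then $\tG f=u_0+(1-M)v$, where
\[
u_0=\int\frac{a(t)}{1-e^{-t}}\hat f(t)\,d\nu_1(t),\qquad
\hat v(s)=\int\frac{j(st)-1}{(1-e^{-s})(1-e^{-t})}\hat f(t)\,d\nu_1(t).
\]
These kernels are bounded by $1+t$ and $(1+s)(1+t)$. Hence $\tG$ extends to a Hilbert--Schmidt operator $\EE\to X\cap\HH_0$, the operator $G:\HH\to X$ is compact, and
\begin{equation}\label{e:L1}
\|\tG f\|_X=O\Big(\int(1+t)|\hat f|\,d\nu_1\Big),\qquad\|Gf\|_X=O\Big(\int(1+t)|\hat f|\,d\nu\Big).
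\end{equation}
In particular $(1-G^2)^{-1}=1+G^2(1-G^2)^{-1}$ is bounded on $X\cap\HH_0$. We can now define two compact operators on $\EE$, neither of which depends on $p$:
\[
B=D(1-G^2)^{-1}\tG,\qquad B_0=D\tG .
\]

\begin{lemma}\label{l:B}
The operators $B$ and $B_0$ are self-adjoint on $\EE$, and the following hold.
\begin{itemize}
\item[(a)] The number of eigenvalues of $\L_p|_{\HH_0}$ above $q$ equals the number of eigenvalues of $B$ above $q/p$, both counted with multiplicity.
\item[(b)] $\langle Bf,f\rangle_\EE=\langle B_0f,f\rangle_\EE+[G\tG f,\tG f]$ for $f\in\EE$, and $B\le B_0+0.103\,B_0^2$.
\item[(c)] If $v\in\HH$, $b\in\R$ and $(1-R)v=b\,\tG v$, then $v=bBv$. In particular, $B1=-1$.
\end{itemize}
\end{lemma}

\begin{proof}
For $g\in\HH_0$ we have $\langle Du,g\rangle_\EE=\langle u,g\rangle$. So $\langle B_0f,g\rangle_\EE=\langle Gf,g\rangle$ and $\langle Bf,g\rangle_\EE=[Gf,g]$ for $f,g\in\HH_0$, and self-adjointness follows by density.

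(a) By \eqref{e:key}, $[(\L_p-q)f,f]=\langle(pB-q)f,f\rangle_\EE$ on $\HH_0$. By density, the maximal dimension of a subspace on which this form is positive definite is the same in $\HH_0$ as in $\EE$.

(b) The identity follows from $G(1-G^2)^{-1}=G+G^3(1-G^2)^{-1}$ and density. For $u=\tG f$, Theorem \ref{t:known} gives $[Gu,u]\le0.103\|u\|^2$. Since $u\perp h$,
\[
\|u\|\le\|u-u_0h\|=\|(1-M)B_0f\|\le\|B_0f\|_\EE .
\]

(c) By Lemma \ref{l:fact}, $(1-M)v-b(1-G^2)^{-1}\tG v$ is a multiple of $h$. Now apply $D$. Finally, $(1-R)1=\kappa=-\tG1$.
\end{proof}

\subsection{Estimates of the eigenvalues}
Let $b_1\ge b_2\ge\dots$ and $b_1^0\ge b_2^0\ge\dots$ be the positive eigenvalues of $B$ and $B_0$, completed by zeros if necessary.

\begin{lemma}\label{l:HS}
The Hilbert--Schmidt norm of $B_0$ satisfies $\|B_0\|_{\rm HS}^2<0.909$.
\end{lemma}

\begin{proof}
With respect to $\nu_1$, the kernel of $B_0$ is $\big(j(st)-1+a(s)a(t)\big)/\big((1-e^{-s})(1-e^{-t})\big)$. So
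\[
\|B_0\|_{\rm HS}^2=\iint\big(j(st)-1+a(s)a(t)\big)^2W(s)W(t)\,ds\,dt,\qquad W(t)=\sum_{n\ge1}nte^{-nt}.
\]
We have $aW=\sum_n(nt-1)e^{-nt}=-\big(t/(e^t-1)\big)'$. Integration by parts gives
\[
\int_0^\infty a^2W\,dt=\int_0^\infty e^{-t}\Big(\frac1t-\frac1{e^t-1}\Big)dt=1-\gamma,
\]
where $\gamma$ is Euler's constant. For $N=mn$,
\begin{align*}
\tau_1(N)&:=N\iint(j(st)-1)^2st\,e^{-ms-nt}ds\,dt=\frac N2\Big(\frac{N+2}{\sqrt{N^2+4N}}-1\Big)-\frac{2N}{(N+1)^2}+\frac1N,\\
\tau_2(N)&:=\iint(j(st)-1)(ms-1)(nt-1)e^{-ms-nt}ds\,dt=\log\frac{N+1}N-\frac{N+2}{(N+1)^2}.
\end{align*}
For real $N>4$ these formulas follow by termwise integration, using
\[
j(z)^2=\sum_{k\ge0}\binom{2k+2}k\frac{(-z)^k}{((k+1)!)^2}.
\]
They extend to $N>0$ by analyticity. With $d(N)$ the number of divisors of $N$, we obtain
\[
\|B_0\|_{\rm HS}^2=(1-\gamma)^2-s_0+\sum_{N\ge1}d(N)\tau(N),\qquad\tau(N)=\tau_1(N)+2\tau_2(N)+\frac1{(N+1)^2}.
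\]
The interchange of sums and integrals is justified by $|j(st)-1|\le st/2$. This bound also gives $\tau_1(N)\le9/N^3$, while $2\tau_2(N)+(N+1)^{-2}=\sum_{k\ge3}\frac2k(N+1)^{-k}\le2/(3N^3)$. Hence
\[
\sum_{N>12}d(N)\tau(N)\le\frac{29}3\Big(\zeta(3)^2-\sum_{N\le12}\frac{d(N)}{N^3}\Big)<0.1232 .
\]
To within $10^{-6}$, the values $\tau(1),\dots,\tau(12)$ are
\[
\begin{array}{cccccc}
0.807115&0.243409&0.107832&0.057607&0.034500&0.022334\\
0.015303&0.010950&0.008109&0.006174&0.004810&0.003821
\end{array}
\]
and so $\sum_{N\le12}d(N)\tau(N)<1.9968$. The total is less than $0.1788-1.3902+1.9968+0.1232$, which is below $0.909$.
\end{proof}

\begin{prop}\label{p:b}
We have $0.236<b_1<\frac13$ and $b_2<\frac15$.
\end{prop}

\begin{proof}
For real $f,g\in\HH$ the definition of $B_0$ gives
\[
\langle B_0f,g\rangle_\EE=\langle Gf,g\rangle-I(f)\langle g,1\rangle-I(g)\langle f,1\rangle+I(f)I(g).
\]
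With $\ell=\log2$, it follows that
\[
\langle B_01,1\rangle_\EE=s_+-\tfrac54,\qquad\langle B_0h,1\rangle_\EE=\ell(1-\zeta(2)),\qquad\langle B_0h,h\rangle_\EE=\ell^2-\ell .
\]
As $\|1\|_\EE=1$, the operator $B_0$ has an eigenvalue below $-0.8996$. By Lemma \ref{l:HS} we get $(b_1^0)^2+(b_2^0)^2<0.1$. For $v=h-\frac12$,
\[
\|v\|_\EE^2=\log\tfrac43-\tfrac14<0.03769,\qquad\langle B_0v,v\rangle_\EE>0.0094 .
\]
Thus $0.249<b_1^0<0.317$ and $b_2^0<0.195$. The function $y+0.103y^2$ is non-positive on $[-1,0]$ and increasing on $\R_+$. So Lemma \ref{l:B}(b) and the min-max principle give $b_i\le b_i^0+0.103(b_i^0)^2$, which yields both upper bounds.

For the lower bound put $g=\tG h=h-\ell$. By Lemma \ref{l:B}(b) and (c),
\[
\langle Bv,v\rangle_\EE=\langle Bh,h\rangle_\EE+\tfrac14=(\ell-\tfrac12)^2+\tfrac12\langle(1-G)^{-1}g,g\rangle-\tfrac12\langle(1+G)^{-1}g,g\rangle .
\]
By \eqref{e:eval}, $\langle(1+G)^{-1}g,g\rangle=-\ell g(1)=\ell(\ell-\frac12)$. By the Cauchy--Schwarz inequality,
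\[
\langle(1-G)^{-1}g,g\rangle\ge\frac{\|g\|^4}{\langle(1-G)g,g\rangle}=\frac{(\ell\zeta(2)-1)^2}{\zeta(2)-s_0}>0.0771 .
\]
Hence $\langle Bv,v\rangle_\EE>0.0089$, and $b_1>0.0089/0.03769>0.236$.
\end{proof}

Put $p_1=1/(1+b_1)$. Then $0.75<p_1<0.81$, and Lemma \ref{l:B}(a) gives part (iii). This completes the proof of Theorem \ref{t:spec}.

\section{The rate of convergence}\label{s:rate}

We now prove Theorem \ref{t:gauss}.

\subsection{The second transition}
Since $\L_p=R-p(R-G)$ is affine and non-increasing in $p$, the function $\lambda_+$ is convex and non-increasing, and $\lambda_-$ is concave. Both are continuous. By Theorem \ref{t:spec}, $\lambda_-$ vanishes for $p\le\frac12$ and is negative afterwards, so it decreases strictly on $[\frac12,1]$.

We have $R\ge-G$, and $R+3G\le1$ because $p_1>\frac34$. Therefore
\begin{equation}\label{e:bounds}
-\lambda_-(p)\le(p-q)\theta\quad(p\ge\tfrac12),\qquad\lambda_+(p)\le q+0.101(p-3q)\quad(p\ge\tfrac34).
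\end{equation}
For $p\le0.81$ this gives $-\lambda_-<q\le\lambda_+$. At $p=0.86$, \eqref{e:ray} and \eqref{e:bounds} give $\lambda_+<0.185$ and $-\lambda_->0.195$. Hence $\lambda_++\lambda_-$ has a unique zero $p_2\in(0.81,0.86)$. The convex function $\rho$ is minimal there, and $\rho(p_2)\le\rho(\frac56)<0.203$ by \eqref{e:bounds}.

\subsection{A dominant eigenvalue}
Suppose $p_1<p<p_2$. Then $\lambda_+>\max(q,-\lambda_-)$ is an isolated eigenvalue, and we claim that it is simple. If $p\le5q$, this follows from $b_2<\frac15$ and Lemma \ref{l:B}(a). The same facts show that $R+5G\le1$ on a hyperplane. If $p>5q$, then on this hyperplane
\[
\L_p\le q+0.101(p-5q)<0.282\,p-0.337\,q\le-\lambda_-<\lambda_+ ,
\]
and the claim follows again.

Suppose $p>p_2$. Then $\lambda_-<-\lambda_+$ is an isolated eigenvalue. Since $\L_p\ge(p-q)G$, at most one eigenvalue, counted with multiplicity, lies below $-0.036$. The Rayleigh quotient \eqref{e:ray} of $\kappa$ is below $-0.16$. So $\lambda_-$ is simple, and its eigenvector is not orthogonal to $\kappa$.

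In both cases let $\phi$ be a unit eigenvector for the dominant eigenvalue. The spectral theorem and \eqref{e:hp} give the stated asymptotics, with $c_p(f)=[f-I(f)h_p,\phi]$ and $\Psi_p(x)=I_x(\phi)$. The functional $c_p$ is non-zero by density. For $p>p_2$ we have $c_p(1)=[\kappa,\phi]/(1-\lambda_-)\ne0$.

\subsection{The edge of the continuous spectrum}
Suppose $0<p<p_1$, that is, $0<\beta<1/b_1$. The spectrum of $q^{-1}\L_p|_{\HH_0}$ lies in $(-1,1]$. So the generating function
\begin{equation}\label{e:Z}
Z(w)=\sum_{n\ge0}q^{-n}E_n(f,x)w^n=I_x\big((1-w(M+A))^{-1}f\big)-\frac{I(f)I_x(h_p)}{1-w/q}
\end{equation}
is holomorphic in $\Delta=\{|w|<1+\delta,\ w\ne1,\ |\arg(1-w)|<3\pi/4\}$ for some $\delta>0$. We study it as $w\to1$ in $\Delta$. Put
\[
\varepsilon=|1-w|^{1/2},\qquad\Lambda=\log\frac1{1-w},\qquad e_w=(1-wM)^{-1}1,\qquad\Theta_w=(1-M)(1-wM)^{-1}.
\]
The operator $\Theta_w$ multiplies symbols by $\vartheta_w(t)=1-(1-w)e^{-t}/(1-we^{-t})$. In $\Delta$, the quantity $|1-we^{-t}|$ is at least a constant times $|1-w|+1-e^{-t}$. Hence
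\begin{equation}\label{e:theta}
\big\|(1+t)(\vartheta_w-1)\big\|_{L^2(\nu)}=O(\varepsilon).
\end{equation}
Note that $wI(e_w)=\Lambda$, that $\hat e_w\,d\nu_1=\vartheta_w\,d\nu$, and that $Ae_w=\beta I(e_w)+\beta\tG e_w+G^2\Theta_w1$. So \eqref{e:L1} and \eqref{e:theta} show that, for a fixed $\eta\in X$,
\[
\|wA\Theta_w-A\|_{\HH\to X}=O(\varepsilon),\qquad\|wAe_w-(\beta\Lambda+1-\eta)\|_X=O(\varepsilon).
\]
They also give
\begin{equation}\label{e:Ix}
I_x(\Theta_wv)=I_x(v)+O(\varepsilon\|v\|),\qquad I_x(e_w)=\Lambda-\xi(x)+O(\varepsilon),
\end{equation}
where $\xi(x)=\int_0^\infty(e^{-t}-e^{-t/x})(1-e^{-t})^{-1}dt$.

We look for $(1-w(M+A))^{-1}f$ in the form $u=c\Lambda^{-1}e_w+\Theta_wv$, with $(c,v)\in\C\oplus\HH$. By the above, as operators $\C\oplus\HH\to X$,
\[
(1-w(M+A))u=\mathcal T(c,v)+\frac c\Lambda\,\eta+O(\varepsilon),\qquad\mathcal T(c,v)=(1-M)v-\beta c-Av .
\]
The operator $\mathcal T$ is an isomorphism plus a compact operator. Suppose $\mathcal T(c,v)=0$, that is, $(1-R-\beta G)v=\beta c$. Integration gives $c=-I(v)$, so $(1-R)v=\beta\tG v$. By Lemma \ref{l:B}(c), $v=\beta Bv$, which forces $v=0$ because $\beta b_1<1$. Thus $\mathcal T$ is invertible.

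Write $\mathcal T^{-1}f=(c_f,v_f)$ and $\mathcal T^{-1}\eta=(c_\eta,v_\eta)$. For $w$ near $1$, the equation $(1-w(M+A))u=f$ has a solution with
\[
c=\frac{c_f\Lambda}{\Lambda+c_\eta}+O(\varepsilon),\qquad v=v_f-\frac{c_f}{\Lambda+c_\eta}\,v_\eta+O(\varepsilon).
\]
The last term of \eqref{e:Z} is holomorphic at $w=1$. By \eqref{e:Ix} we conclude that
\[
Z(w)=\text{const}-\frac{c_f\Psi_p(x)}{\Lambda+c_\eta}+O(\varepsilon),\qquad\Psi_p(x)=\xi(x)+c_\eta+I_x(v_\eta).
\]

We now use two facts from singularity analysis \cite[Sections VI.2 and VI.3]{FS}:
\begin{itemize}
\item for $k=1,2$, the $n$th Taylor coefficient of $(w/\Lambda)^k$ is $-\dfrac{k+O(1/\log n)}{n\log^{k+1}n}$;
\item a holomorphic function on $\Delta$ which is $O(|\Lambda|^{-3})$ as $w\to1$ has Taylor coefficients $O(1/(n\log^3n))$.
\end{itemize}
Since $(\Lambda+c_\eta)^{-1}=w/\Lambda-c_\eta(w/\Lambda)^2+O(|\Lambda|^{-3})$, the first case of the theorem follows with $c_p(f)=c_f$. From $\mathcal T(-1/\beta,0)=1$ we get $c_p(1)=-q/p\ne0$. Finally, $\Psi_p(x)=\log(1/x)+O(1)$ as $x\to0$, so $\Psi_p\not\equiv0$. Theorem \ref{t:gauss} is proved.

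\section{Nearest integer continued fractions}\label{s:nicf}

\begin{proof}[Proof of Theorem \ref{t:nicf}]
Let $\chi(x)=x/(1-x)$. The Farey map is $T_F(y)=\chi(\min(y,1-y))$, and $T_0\circ\chi=T_0$ on $(0,\frac12]$. Hence $\chi\circ T=T_F\circ T_0\circ\chi$. So $\chi$ conjugates the transfer operator of $T$ to $FG$, and it carries the uniform density to $f_0=2M1\in\HH$.

Equip $\HH_0$ with the equivalent inner product $[f,g]'=[(1+G)f,g]$, for which $G$ is self-adjoint. By Lemma \ref{l:fact}, $(1+G)F=R+G$. Since $0\le R+G\le1+G$, the operator $F$ is self-adjoint for $[\cdot,\cdot]'$, with $0\le F\le1$. Thus $\mathcal N=F^{1/2}GF^{1/2}$ is self-adjoint and of trace class, and
\[
(FG)^n=F^{1/2}\mathcal N^{n-1}F^{1/2}G\qquad\text{on }\HH_0 .
\]
As $FG$ is a strict contraction of $\HH_0$, the sequence $(FG)^nf_0$ converges in $\HH$ to a fixed point $h_*$, which is the density of $\chi_*\mu_*$. Let $\sigma_i$ be the non-zero eigenvalues of $\mathcal N$, with orthonormal eigenvectors $u_i$. For $n\ge2$,
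\[
(FG)^nf_0=h_*+\sum_i\sigma_i^{n-1}\big[F^{1/2}G(f_0-h_*),u_i\big]'\,F^{1/2}u_i .
\]
The series converges absolutely in $\HH$, and applying $I_{\chi(x)}$ gives the expansion.

Clearly $\mathcal N\le0.101$. Let $\phi$ be the eigenvector of $G$ for $-\theta$, with $[\phi,\phi]'=1$. By Theorem \ref{t:known},
\[
\mathcal N\ge-0.036-0.268\,[F\phi,\phi]' .
\]
By \eqref{e:ray} with $p=1$, the component of $\kappa$ along $\phi$ carries a fraction at least $0.246/0.268>0.917$ of $[\kappa,\kappa]$. It therefore carries a fraction at least $0.917\cdot0.696/0.718>0.888$ of $[\kappa,\kappa]'$. So, in the new norm, the distance from $\phi$ to the line $\C\kappa$ is less than $0.335$. By \eqref{e:moments},
\[
\frac{[F\kappa,\kappa]'}{[\kappa,\kappa]'}=\frac{\zeta(2)-\frac34-s_+-s_-}{\frac94-\zeta(2)-s_+}<0.276^2 .
\]
Hence $[F\phi,\phi]'<(0.276+0.335)^2<0.374$, and all $\sigma_i$ exceed $-0.14$.
\end{proof}

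\section{Conclusions}
The self-adjointness behind Babenko's solution of Gauss's problem survives the random choice of signs. For $p<p_1$ the indifferent fixed point dictates the speed of convergence, for $p>p_2$ one finds Wirsing's alternating behaviour, and in between a positive eigenvalue dominates.

Three points are left open. At $p=p_1$ we obtain the spectral radius $q$, but not the finer asymptotics. For $p_1<p<p_2$ the leading term is present for all $f$ outside a hyperplane, but we have not shown that $f=1$ lies outside it. Finally, we have not excluded eigenvalues embedded in $[0,q]$.

\begin{thebibliography}{99}

\bibitem{Bab} K.~I.~Babenko, \emph{On a problem of Gauss}, Soviet Math. Dokl. 19 (1978), 136--140.

\bibitem{BRS} W.~Bahsoun, M.~Ruziboev and B.~Saussol, \emph{Linear response for random dynamical systems}, Adv. Math. 364 (2020), 107011.

\bibitem{BS} F.~P.~Boca and M.~Siskaki, \emph{On the Gauss--Kuzmin--L\'evy problem for nearest integer continued fractions}, arXiv:2209.07452.

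\bibitem{BGI} C.~Bonanno, S.~Graffi and S.~Isola, \emph{Spectral analysis of transfer operators associated to Farey fractions}, Rend. Lincei Mat. Appl. 19 (2008), 1--23.

\bibitem{FS} P.~Flajolet and R.~Sedgewick, \emph{Analytic Combinatorics}, Cambridge University Press, 2009.

\bibitem{Iso} S.~Isola, \emph{On the spectrum of Farey and Gauss maps}, Nonlinearity 15 (2002), 1521--1539.

\bibitem{KKV} C.~Kalle, T.~Kempton and E.~Verbitskiy, \emph{The random continued fraction transformation}, Nonlinearity 30 (2017), 1182--1203.

\bibitem{KMTV} C.~Kalle, V.~Matache, M.~Tsujii and E.~Verbitskiy, \emph{Invariant densities for random continued fractions}, J. Math. Anal. Appl. 512 (2022), 126163.

\bibitem{Kato} T.~Kato, \emph{Perturbation Theory for Linear Operators}, 2nd ed., Springer, 1976.

\bibitem{MR} D.~Mayer and G.~Roepstorff, \emph{On the relaxation time of Gauss's continued-fraction map. I}, J. Stat. Phys. 47 (1987), 149--171.

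\bibitem{Mur} M.~Murata, \emph{Asymptotic expansions in time for solutions of Schr\"odinger-type equations}, J. Funct. Anal. 49 (1982), 10--56.

\bibitem{Nis} I.~Nisoli, \emph{Certified spectral approximation of transfer operators and the Gauss map}, arXiv:2602.19435.

\bibitem{Pre} T.~Prellberg, \emph{Towards a complete determination of the spectrum of a transfer operator associated with intermittency}, J. Phys. A 36 (2003), 2455--2461.

\bibitem{Rugh} H.~H.~Rugh, \emph{Intermittency and regularized Fredholm determinants}, Invent. Math. 135 (1999), 1--24.

\bibitem{Sim} B.~Simon, \emph{The bound state of weakly coupled Schr\"odinger operators in one and two dimensions}, Ann. Physics 97 (1976), 279--288.

\bibitem{ST} S.~Suzuki and H.~Takahasi, \emph{Annealed and quenched representations of the Gauss--R\'enyi measure by ``periodic points''}, arXiv:2509.03009.

\bibitem{TC} T.~Taylor-Crush, \emph{On the regularity and approximation of invariant densities for random continued fractions}, arXiv:1912.01976.

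\bibitem{Wir} E.~Wirsing, \emph{On the theorem of Gauss--Kusmin--L\'evy and a Frobenius-type theorem for function spaces}, Acta Arith. 24 (1974), 507--528.

\end{thebibliography}

\end{document}
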